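# Size-independent feedback locking of thermally coupled, bistable single photon sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A photonic quantum processor built from microring sources must hold many resonators on one pump frequency. Every heater disturbs the other rings, and a strongly pumped ring is bistable, with its resonance peak next to an instability. In this work we prove that local, pump-referenced feedback overcomes both problems for any number of rings, without crosstalk calibration. The chip is modelled as an arbitrary heat-conducting network with embedded heaters of finite range. An arbitrarily slow loop that reads only the pump intensity brings every ring to its peak, from any initial state, in a number of rounds independent of the number of rings. A fast loop holds every detuning within four times the largest local error. It also makes the frequency errors of different sources locally stochastic, whereas without feedback one lost ring can unlock the whole array. The heater range and the scaling of the fast loop's latency are shown to be essentially necessary. All results are analytical.

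## I. Introduction

Feedback that stabilizes one quantum device need not stabilize thousands. The loops interact, their settling time may grow with the size of the system, and a local failure may spread. Spreading failures matter especially for quantum error correction, which relies on errors being only weakly correlated [1].

In this work we establish guarantees against all three effects for photon sources based on microring resonators (MRRs). We give one protocol for static errors and one for dynamic errors. Their bounds do not depend on the number of rings $N$, and neither protocol requires weak crosstalk or weak self-heating.

Carolan et al. [2] used the photon-generating pump to lock two MRRs to better than 1 pm, and stated that the approach has time complexity $\mathcal O(1)$ in $N$. Their analysis addresses local minima in a static model without self-heating, and gives no convergence time. Their Nelder–Mead search succeeded in 62 of 100 runs, and applied to $N$ heaters it needs $N+1$ evaluations before its first step.

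Later experiments aligned 31 rings sequentially [3] and cancelled crosstalk using thermal eigenmodes [4]. The closest work is that of Kramnik et al. [5], who locked a bistable source with on-chip electronics. After a calibration sweep they regulate at 95% of the peak photocurrent, which for a Lorentzian is 0.11 linewidths off resonance. They tested crosstalk with one pumped ring, while replaying heater waveforms on eleven others. We know of no convergence proof for many coupled bistable rings.

In control theory, decentralized integral control is well understood for stable linear plants [6]. Proportional-integral (PI) control with anti-windup is globally stable for stable first-order agents coupled through an M-matrix [7]. Size-independent bounds are also known for delayed networks that satisfy contraction conditions [8]. These hypotheses fail for a ring on the unstable flank of its resonance with a saturated heater.

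Our approach borrows the practice of approaching resonance from the thermally stable hot side [5, 9], a textbook PI controller [10], and the method of bounding a network through inequalities between the norms of its parts [11]. The new results are the guarantees. They rest on the maximum principle for heat flow: however strong the crosstalk matrix is, its inverse is diagonally dominant.

## II. The Device

We model the chip as any finite network of heat capacities and conductances, for example an arbitrarily fine finite-volume discretization of the heat equation. Each ring is one isothermal node that contains its heater, an idealization of the embedded silicon heaters of Refs. [2, 3]. The rings are pumped in parallel. Temperature is expressed as the resonance shift that it produces.

Let $w$ be the deviation of the temperature field from the field obtained by clamping every ring on resonance. At ring $i$, $w_i$ is then the detuning from the pump, positive on the hot side. The field obeys

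$$
C\dot w=-Kw+q,\qquad q_i=u_i+p_i(w_i,t)-P_i(t), \tag{1}
$$

with $q=0$ away from the rings. The capacity matrix $C$ is positive and diagonal. The conductance matrix $K$ is symmetric and invertible, with nonpositive off-diagonal entries and nonnegative row sums.

The heater power is $u_i\in[0,U]$ and the absorbed pump power is $p_i$. The power that ring $i$ needs in the clamped state is $P_i(t)$. It accounts for fabrication offsets, ambient temperature and all other heat sources. Inputs are bounded and left-continuous. We assume that for all $w$ and $t$

$$
|\partial_w p_i|\le\rho,\qquad \eta\le P_i(t)-p_i(w,t)\le U-\eta, \tag{2}
$$

with some margin $\eta>0$. The second condition says that the heaters could hold the lock with or without the pump.

Let $G_i$ be the static conductance from ring $i$ to its surroundings when the other rings are clamped. Let $\mathbf 1_R$ indicate the ring nodes, and let $\|\cdot\|$ be the maximum norm. We describe the chip by three bounds,

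$$
G\ge \max_iG_i,\qquad W\ge U\|K^{-1}\mathbf 1_R\|,\qquad \tau\ge\|K^{-1}C\mathbf 1\|. \tag{3}
$$

Here $W$ is the tuning range with all heaters on, and $\tau$ is the longest mean time for heat to reach the sink. For a periodic array of tiles, each cooled from below, these bounds can be fixed independently of the number of tiles. This is the sense in which our results are independent of $N$. The ratio $GW/U\ge1$ measures total crosstalk and may be arbitrarily large.

The initial state is that left by an arbitrary earlier heater history, so $\|w\|\le W$ at all times. Each ring may start on either branch of its hysteresis loop.

The standard example is a Lorentzian of half-width $\Gamma$,

$$
p_i=\frac{rG_i\Gamma}{1+w_i^2/\Gamma^2}, \tag{4}
$$

whose slope is at most $2rG_i/3$. An isolated ring of this kind is bistable for $r>8/(3\sqrt3)$.

## III. The Protocol

### Static errors

Suppose that $P_i$ and $p_i$ do not depend on time, that $p_i'\le0$ for $w\ge0$, and that $|p_i''|\le\rho'$. A pump photodiode measures the resonance signal $I$, with peak value $I_0$. For a Lorentzian, $\sqrt{I_0/I-1}=|w_i|/\Gamma$. We therefore assume only an unsigned reading $y_i\approx\beta_i|w_i|$, with an unknown constant $\beta_i\in[\frac12,1]$.

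All rings perform the following steps in parallel, with $\theta=1-\sigma$ and target accuracy $\epsilon$.

1. Set $u_i=U-\eta/2$, wait a time $t_0$, and store the reading $y_i^0$.
2. In stage $m=1,2,\dots$ perform $L$ rounds. In each round wait at least $h$, read $y_i$, and set
$$
u_i\leftarrow u_i-\frac{U}{2W}\left(y_i-\theta^m y_i^0\right). \tag{5}
$$
3. Once $\theta^mW\le\epsilon/2$, repeat that stage indefinitely.

**Theorem 1.** *There are positive constants $L,h,\sigma,c$, depending only on $U,\eta,G,W,\tau,\rho,\rho'$, with the following property. Let $0<\epsilon\le W$ and $t_0\ge c\ln(2W/\epsilon)$, and let every reading err by at most $\sigma\epsilon$. Then for any $N$ and any initial state, after at most $(L/\sigma)\ln(2W/\epsilon)$ rounds every ring satisfies $0\le w_i\le\epsilon$ and continues to do so. No heater leaves $[0,U]$.*

The proof is in Appendix B. This establishes the $\mathcal O(1)$ scaling put forward in Ref. [2], and extends it to bistable rings. Shrinking all detunings in proportion is what keeps every ring on its stable side and every heater in range.

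### Dynamic errors

To reject disturbances we use a signed reading. For example, displace the two pumps of a degenerate source by opposite amounts $\pm w_0$, which leaves the photon frequency unchanged. The separately monitored resonance signals $I_\pm\propto[\Gamma^2+(w_i\pm w_0)^2]^{-1}$ give $1/I_+-1/I_-\propto w_i$. We allow any sensor of the form

$$
y_i(t)=k_i(t)\left[w_i(t-\ell_i(t))+\nu_i(t)\right], \tag{6}
$$

with unknown gain $k_i(t)\in[k_-,k_+]$, unknown latency $\ell_i(t)\in[0,\ell]$, and reading error $\nu_i$. This includes sampling and averaging. Each ring runs the PI law

$$
u_i=\operatorname{clip}_{[0,U]}(b_i-y_i),\qquad b_i=Fu_i, \tag{7}
$$

where $F$ is the low-pass filter $\alpha/(s+\alpha)$. We enlarge $\tau$, if necessary, so that $\tau\ge\max(\ell,1/\alpha)$.

The tuning conditions involve one ring at a time. With the other rings clamped, let $Y_i(s)$ be the thermal admittance of ring $i$, so that $Y_i(0)=G_i$. Let $S_i(t)$ be its response to a unit power step. We require

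$$
k_-\ge20\,Y_i(\alpha)+10\rho,\qquad k_+S_i(\ell)\le\tfrac1{10}. \tag{8}
$$

These conditions can always be met by making the latency small enough.

The heater power that would hold the lock exactly is $u_i^*=P_i-p_i(0,t)$. Its drift is $d_i=(1-F)u_i^*$, which obeys $|d_i|\le\sup|\dot u_i^*|/\alpha$. We define the local error and its fading maximum by

$$
n_i=|\nu_i|+\frac{|d_i|}{k_-},\qquad \hat n_i(t)=\sup_{t'\le t}e^{-(t-t')/8\tau}\,n_i(t'). \tag{9}
$$

A controller that is off or faulty, and applies any power in $[0,U]$, is covered by Eqs. (6) and (7) with $n_i\le1.1W$ (Appendix C).

**Theorem 2.** *Assume Eqs. (2) and (8). There is a fixed symmetric matrix $R$ with nonnegative entries and row sums at most $A=4(1+GW/\eta)$ such that, for every ring, every time and every $\epsilon\ge0$,*

$$
|w_i(t)|\le4\epsilon+\sum_jR_{ij}\,\big(\hat n_j(t)-\epsilon\big)_+ . \tag{10}
$$

*In particular, suppose that the loops are closed at $t=0$, from any initial state and any $b_i(0)\in[0,U]$, and that $n_j\le\epsilon$ for all $j$ afterwards. Then*

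$$
\max_i|w_i(t)|\le4\epsilon+5We^{-t/8\tau}. \tag{11}
$$

Here $x_+=\max(x,0)$. Equation (11) contains neither $N$ nor the self-heating strength. Without reading error or drift, every ring converges to exact resonance, with no back-off or calibration sweep.

Equation (10) also confines faults. If $m$ controllers fail arbitrarily while $\hat n_j\le\epsilon$ for the rest, summing over $i$ gives

$$
\sum_i\big(|w_i|-4\epsilon\big)_+\le1.1\,mAW. \tag{12}
$$

### Comparison with other controllers

Appendix D proves three limits for Lorentzian rings modelled as single nodes with time constant $\tau_r=C_i/G_i$.

*Heater range.* Holding a static lock requires $P-p(0)\ge0$. If $P>U+2r^{-2/3}p(0)$, no controller can lock a ring that starts with $w\le-r^{1/3}\Gamma$. The range condition in Eq. (2) is therefore sharp as $\eta\to0$, up to a fraction $2r^{-2/3}$ of the absorbed power.

*Latency.* With $\alpha=1/(20\tau_r)$ and $k_\pm=7(r+3)G$, Eq. (8) holds for $\ell\le\tau_r/[70(r+3)]$. Conversely, if $r>16$ and $\ell>12\tau_r/r$, no controller using the readings (6) can guarantee $|w(t)|\le4\sup_{t'\le t}|\nu(t')|$. The scaling $\ell\propto\tau_r/r$ is thus optimal, although the two constants differ by about $10^3$.

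*Avalanches.* Let neighbouring rings be joined by a conductance $\chi G$, with $r\ge4$ and $\chi\ge4/r^2$. Suppose that one ring in a locked array falls to $w\le-r\Gamma/4$ and the heaters do not react. Then every ring within $j$ steps falls equally far within a time $6j\tau_r$. At $r=20$, a coupling of 1% suffices. Equation (12) rules out such unbounded spreading under our protocol.

### The photonic state

Suppose that $\hat n_j(t)\le\epsilon+\zeta_j(t)$. The part below $\epsilon$ may be arbitrarily correlated across the chip. The excesses $\zeta_j\ge0$ are independent processes with $\mathbb E\,e^{\zeta_j(t)/a}\le2$ for some $a>0$. Appendix E verifies this for sampled Gaussian detector noise.

**Corollary.** *For every set $\mathcal I$ of rings, any fixed emission times $t_i$, and every $x\ge0$,*

$$
\Pr\big[\,|w_i(t_i)|>4\epsilon+x\ \text{ for all } i\in\mathcal I\,\big]\le\big(2e^{-x/(Aa)}\big)^{|\mathcal I|}, \tag{13}
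$$

$$
\mathbb E\prod_{i\in\mathcal I}w_i(t_i)^2\le(4\epsilon+2Aa)^{2|\mathcal I|}. \tag{14}
$$

Model each emitted photon as a pure Lorentzian wavepacket of linewidth $\Delta\lambda=2\Gamma$, centred on its ring's resonance. Its weight outside the ideal mode is $w_i^2/(w_i^2+\Delta\lambda^2)$. Given the detunings, photons from different rings are in a product state. By Eq. (14), all photons of $\mathcal I$ lie outside the ideal mode with probability at most $p_{\rm err}^{|\mathcal I|}$, where

$$
p_{\rm err}=\left(\frac{4\epsilon+2Aa}{\Delta\lambda}\right)^2. \tag{15}
$$

This is the local stochastic form used in fault-tolerance analyses [1], with a rate independent of $N$. It applies to distinct sources. Successive photons from one ring can remain correlated over thermal times.

## IV. Conclusion

We have shown that pump-referenced local feedback locks any number of thermally coupled, bistable sources in a size-independent time. With a fast loop it also bounds the effect of faults and the correlations between photon frequency errors.

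These are guarantees within a model, and we report no measured stability. The model omits heaters separated from their rings, as well as Kerr and free-carrier dispersion. The constants of Theorem 1 are not optimized. Condition (8) is demanding: at $r=4$ the choice above gives $\ell\le\tau_r/490$, or about 20 ns for $\tau_r=10\ \mu$s. It is therefore best suited to thermally isolated rings with co-integrated electronics. Theorem 1 has no speed requirement.

## Appendix A: Thermal Network Details

Set $\lambda=1/(8\tau)$ and $g=U/W$. We use two standard facts [12]. A positive definite matrix with nonpositive off-diagonal entries, such as $K$, has an entrywise nonnegative inverse. Also, the equation

$$C\dot x=-(K+D(t))x+q,$$

with $D$ diagonal, preserves the entrywise order of initial data and inputs.

Let $\psi=\mathbf 1+K^{-1}C\mathbf 1/(7\tau)$. Then $1\le\psi\le8/7$ and $K\psi\ge C\mathbf 1/(7\tau)\ge\lambda C\psi$. For $D\ge0$ and $q$ supported on the rings, comparison with $\|x(0)\|\psi e^{-\lambda t}+\sup\|q\|\,K^{-1}\mathbf 1_R$ gives

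$$
\|x(t)\|\le\tfrac87e^{-\lambda t}\|x(0)\|+\sup\|q\|/g. \tag{A1}
$$

Since $\|K^{-1}C\|\le\tau$, the matrix $K-C/\tau$ is positive semidefinite. All relaxation rates are therefore at least $1/\tau$, whichever nodes are clamped.

Write $\mathcal K=K+sC$, and let $B$ denote the non-ring nodes. Eliminating them gives the admittance matrix

$$
Y(s)=\mathcal K_{RR}-\mathcal K_{RB}\mathcal K_{BB}^{-1}\mathcal K_{BR}.
$$

For $i\ne j$, $-Y_{ij}$ is the Laplace transform of a nonnegative kernel $m_{ij}$, which may include an instantaneous term. Let $Y_i=Y_{ii}$. Expanding in the modes of $B$ and of $B\cup\{i\}$, respectively, gives

$$
Y_i(s)=G_i+C_is+\sum_n\frac{a_ns}{s+\mu_n},\qquad \frac1{Y_i(s)}=\sum_n\frac{z_n}{s+\gamma_n}, \tag{A2}
$$

with $a_n,z_n\ge0$ and $\mu_n,\gamma_n\ge1/\tau$. Thus $S_i(t)=\sum_nz_n(1-e^{-\gamma_nt})/\gamma_n$. Positive definiteness of $Y(0)$ gives

$$
1/g\ge(K^{-1}\mathbf 1_R)_i\ge(Y(0)^{-1})_{ii}\ge1/G_i. \tag{A3}
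$$

Finally, set $M=Y(-\lambda)$. This matrix is symmetric and positive definite, with $M_{ii}\le G_i$ and $M_{ij}=-\int e^{\lambda t}m_{ij}\le0$ for $i\ne j$. At $s=-\lambda$ we have $\mathcal K\psi\ge0$, so

$$
M\psi_R=(\mathcal K\psi)_R-\mathcal K_{RB}\mathcal K_{BB}^{-1}(\mathcal K\psi)_B\ge0. \tag{A4}
$$

## Appendix B: Static Correction

An eigenvalue bound for the iteration (5) would lose a factor $\sqrt N$ in the maximum norm. The following lemma avoids that loss.

**Lemma 1.** *Let $H$ have nonpositive off-diagonal entries and diagonal entries at most $c_0g$, where $c_0\ge1$. Suppose that $H^{-1}$ is entrywise nonnegative and $\|H^{-1}\|\le1/g$. Then*

$$
\big\|(1-\tfrac g2H^{-1})^n\big\|\le2c_0^2\,e^{-n/(4c_0)}.
$$

*Proof.* The matrix $\Pi=1-H/(c_0g)$ is nonnegative, and $\phi=c_0gH^{-1}\mathbf 1$ satisfies $\Pi\phi=\phi-\mathbf 1$. Hence $1\le\phi\le c_0$ and $\Pi\phi\le(1-1/c_0)\phi$. It follows that $\|\Pi^j\|\le c_0(1-1/c_0)^j$.

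The iteration matrix is $f(\Pi)$, where $f(z)=1-1/[2c_0(1-z)]$. For $|z|\le1-1/(2c_0)$, the number $1/(1-z)$ lies in the disc with diameter $[\frac12,2c_0]$. So $f(z)$ lies in the disc with diameter $[0,1-1/(4c_0)]$. By Cauchy's estimate, the $j$th Taylor coefficient of $f^n$ has modulus at most $e^{-n/(4c_0)}[1-1/(2c_0)]^{-j}$. Multiplying by $\|\Pi^j\|$ and summing over $j$ proves the claim. ∎

*Proof of Theorem 1.* All constants below depend only on the parameters listed in the theorem.

**Warm-up.** During step 1, $q_i\ge\eta/2$. Compare $w$ with the solution driven by $q_i=\eta/2$. Equations (A1) and (A3) show that all $w_i\ge0$ after $t_1=8\tau\ln(5GW/\eta)$.

From then on, $w(t+t')-w(t)$ obeys the homogeneous linear equation with some $D\ge0$, because $p_i$ is nonincreasing on the hot side. By Eq. (A1), $w$ converges to a steady state $w^0$, with

$$\|w(t)-w^0\|\le3We^{-\lambda(t-t_1)}.$$

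Here $Kw^0=q^0$ with $q_i^0\ge\eta/2$, so $\eta/(2G)\le w_i^0\le W$. Once $\sigma$ is fixed, we choose $c$ so that $\|w(t_0)-w^0\|\le\sigma\epsilon$.

**Reference path.** The field $w^m=\theta^mw^0$ is a steady state for the heater powers

$$
u_i^m=\theta^mq_i^0+P_i-p_i(w_i^m).
$$

Equation (2) and $p_i(w_i^m)\ge p_i(w_i^0)$ give $\eta\le u_i^m\le U-\eta/2$.

In stage $m$ define $x=w-w^m$, $v=(u-u^m)/g$, and the deviation $E=\max(\|x\|,\|v\|)$. Set $c_0=2(G+\rho)/g$. Advancing the reference from $m$ to $m+1$ changes $E$ by at most $(1+\rho/g)\sigma\theta^mW\le c_0\sigma\theta^mW$.

**One round.** We first analyse the iteration with $w_i$ in place of $|w_i|$ and without heater limits. We show afterwards that neither change has any effect.

Let $D_i=-p_i'(w_i^m)\in[0,\rho]$. During a round,

$$C\dot x=-(K+D)x+gv+\text{remainder},$$

where the remainder is supported on the rings and bounded by $\rho'x_i^2/2$. If the round starts with $6\rho'E\le g$, then Eq. (A1) and continuity give $\|x\|\le3E$ throughout it.

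Now apply Eq. (A1) to $x-g(K+D)^{-1}v$. The error signal in Eq. (5) differs from $\beta_ix_i$ by at most $3\sigma\epsilon$. Hence the round acts as

$$
(x,v)\mapsto\big(g(K+D)^{-1}v,\ (1-\tfrac g2H^{-1})v\big)+\mathcal O\big(e^{-\lambda h}E+E^2+\sigma\epsilon\big),
$$

where $H=(Y(0)+D)\operatorname{diag}(\beta_i)^{-1}$. The matrix $(Y(0)+D)^{-1}$ is the ring block of $(K+D)^{-1}$, and $0\le(K+D)^{-1}\le K^{-1}$ entrywise. Lemma 1 therefore applies. The $n$th power of the linear part has norm at most $2c_0^2e^{-(n-1)/(4c_0)}$.

**One stage.** Choose $L$ to make this norm at most $1/8$. Compose the $L$ rounds, and then choose $h$ large and $E_0$ small. This yields a constant $c_1\ge1$ with the following property. If a stage starts with $E+\sigma\epsilon\le E_0$, its deviation never exceeds $c_1(E+\sigma\epsilon)$, and its final deviation is at most $E/4+c_1\sigma\epsilon$.

**Induction.** Set $c_2=4(4c_1+c_0)$ and choose $\sigma\le\frac12$ so that

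$$
c_1(c_2+4)\sigma W\le\min\big(E_0,\ \eta/(2G)\big).
$$

Every stage that is used has $\epsilon\le4\theta^mW$. We claim that stage $m$ starts with $E\le c_2\sigma\theta^mW$. Stage 1 starts with $E\le\sigma\epsilon+c_0\sigma W$, which satisfies the claim. If it holds for stage $m$, the next stage starts with

$$
E\le(c_2/4+4c_1+c_0)\,\sigma\theta^mW\le c_2\sigma\theta^{m+1}W.
$$

The same estimate covers repetitions of the last stage.

The deviation is thus at most $\theta^m\eta/(2G)$ throughout stage $m$. Consequently $0\le w_i\le2\theta^mW$ and $|u_i-u_i^m|\le\eta/2$. The signed iteration therefore coincides with the actual protocol, and the heaters stay in range. In the last stage $2\theta^mW\le\epsilon$, and at most $\sigma^{-1}\ln(2W/\epsilon)$ stages precede it. ∎

## Appendix C: Dynamic Correction

Fix $t$ and write $\|x\|_\lambda=\sup_{t'\le t}e^{-\lambda(t-t')}|x(t')|$. Convolution with a kernel $m$ multiplies this norm by at most its *weight* $\int e^{\lambda t'}|m(t')|\,dt'$. The filter $\mu/(s+\mu)$ has weight at most $8/7$ if $\mu\ge1/\tau$, and at most $16/15$ if $\mu\ge2/\tau$. Also $e^{\lambda\ell}\le8/7$.

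Define

$$
Z_i=\|w_i\|_\lambda,\qquad J_i=\sum_{j\ne i}m_{ij}*w_j,\qquad Q_i=q_i+J_i .
$$

Ring $i$ is a one-port of admittance $Y_i$ driven by the power $Q_i$. The inflow from other rings satisfies

$$
\|J_i\|_\lambda\le I_i:=M_{ii}Z_i-(MZ)_i.
$$

Write $\bar w_i(t')=w_i(t'-\ell_i(t'))$.

**Lemma 2.**

*(a)* $\|FQ_i\|_\lambda\le\frac52Y_i(\alpha)Z_i$.

*(b)* $\|w_i-\bar w_i\|_\lambda\le\frac52S_i(\ell)\|Q_i\|_\lambda$.

*(c) If $\omega w_i(t_*)=Z_i$ for some $t_*\le t$, where $\omega=e^{-\lambda(t-t_*)}$, then $\omega q_i(t_*)\ge(MZ)_i$.*

*Proof.* (a) Apply $F$ to each term of $Y_i$ in Eq. (A2). The first two terms have weights at most $\frac87G_i$ and $\frac{15}7\alpha C_i$. For the others use

$$
\frac{\alpha}{s+\alpha}\,\frac{s}{s+\mu}=\frac{\alpha}{s+\alpha+\mu}\left[1-\frac{\alpha}{s+\alpha}\,\frac{\mu}{s+\mu}\right].
$$

This has weight at most $\frac{16}{15}\big(1+\frac{64}{49}\big)\frac{\alpha}{\alpha+\mu}\le\frac52\frac{\alpha}{\alpha+\mu}$. Summing proves (a).

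(b) The difference between the causal kernel $e^{-\gamma t'}$ and its copy delayed by $l\le\ell$ has weight at most

$$
e^{\lambda l}(1-e^{-\gamma l})\left[\frac1\gamma+\frac1{\gamma-\lambda}\right]\le\frac{120}{49}\,\frac{1-e^{-\gamma\ell}}{\gamma}.
$$

Summing over the modes of $1/Y_i$ proves (b).

(c) For all $l\ge0$ we have $w_i(t_*-l)\le e^{\lambda l}w_i(t_*)$. The left derivative of $w_i$ at $t_*$ is therefore at least $-\lambda w_i(t_*)$. Likewise, the output of the filter $\mu_n/(s+\mu_n)$ is at most $w_i(t_*)\mu_n/(\mu_n-\lambda)$. Equation (A2) gives $Q_i(t_*)\ge Y_i(-\lambda)w_i(t_*)$. Multiply by $\omega$ and use $\omega J_i(t_*)\le I_i$. ∎

**Lemma 3.** *Let $\kappa=\eta/W$. If $Z_i>3\hat n_i$, then $(MZ)_i\le-\kappa(Z_i-3\hat n_i)$.*

*Proof.* Let $\Delta p=p_i(w_i,\cdot)-p_i(0,\cdot)$ and $e=u_i^*-\Delta p$. Then $q_i=u_i-e$, and $e\in[\eta,U-\eta]$. Since $b_i=Fq_i+Fe$, the unclipped net power $x=b_i-y_i-e$ is

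$$
x=\xi-d_i-k_i(\bar w_i+\nu_i),\qquad \xi=FQ_i-FJ_i+(1-F)\Delta p .
$$

The actual net power $q_i$ is $x$ clipped to an interval containing $[-\eta,\eta]$. Hence $|q_i|\le|x|$ and $q_i\le\max(x,-\eta)$.

Set $\Xi=(\|\xi\|_\lambda+I_i)/k_-$. Lemma 2(a), the inequality $M_{ii}\le Y_i(\alpha)$, and Eq. (8) give

$$
\begin{aligned}
k_-\Xi&\le\big[\tfrac52Y_i(\alpha)+\tfrac{15}7\rho\big]Z_i+\tfrac{15}7I_i\\
&\le\big[\tfrac{65}{14}Y_i(\alpha)+\tfrac{15}7\rho\big]Z_i-\tfrac{15}7(MZ)_i\\
&\le\tfrac{13}{56}k_-Z_i-\tfrac{15}7(MZ)_i .
\end{aligned}\tag{C1}
$$

From $|q_i|\le|x|$ we have $\|Q_i\|_\lambda\le k_+(\Xi+\frac87Z_i+\hat n_i)$. Lemma 2(b) and Eq. (8) then give

$$
\|w_i-\bar w_i\|_\lambda\le\tfrac14\big(\Xi+\tfrac87Z_i+\hat n_i\big). \tag{C2}
$$

Because $w_i$ is bounded and continuous, the supremum $Z_i>0$ is attained at some $t_*\le t$. Take $w_i(t_*)>0$; the other sign is symmetric. There are two cases.

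If $q_i(t_*)\le-\eta$, then Lemma 2(c) and $\omega=Z_i/w_i(t_*)\ge Z_i/W$ give $(MZ)_i\le-\kappa Z_i$, as required.

Otherwise $q_i(t_*)\le x(t_*)$, and Lemma 2(c) gives

$$
-I_i\le(MZ)_i\le\|\xi\|_\lambda-k_i(t_*)\big(Z_i-\|w_i-\bar w_i\|_\lambda-\hat n_i\big).
$$

Thus $Z_i\le\Xi+\hat n_i+\|w_i-\bar w_i\|_\lambda$. By Eq. (C2) this becomes $\frac47Z_i\le\Xi+\hat n_i$. Inserting Eq. (C1) and using $\frac47-\frac{13}{56}>\frac13$, we obtain

$$
(MZ)_i\le-\tfrac{7}{45}k_-\,(Z_i-3\hat n_i).
$$

Finally, $\frac7{45}k_-\ge G_i\ge g\ge\kappa$, by Eqs. (8) and (A3). ∎

*Proof of Theorem 2.* Put $X_i=(Z_i-3\epsilon\psi_i)_+$ and $V_i=3(\hat n_i-\epsilon)_+$.

If $X_i>V_i$, then $Z_i-3\hat n_i\ge X_i-V_i>0$. The signs of the off-diagonal entries of $M$, Eq. (A4) and Lemma 3 give, in turn,

$$
(MX)_i\le\big(M(Z-3\epsilon\psi_R)\big)_i\le(MZ)_i\le-\kappa(X_i-V_i).
$$

If instead $X_i\le V_i$, then $(MX)_i\le M_{ii}X_i\le GV_i$. In both cases

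$$\big((M+\kappa)X\big)_i\le(G+\kappa)V_i.$$

The matrix $(M+\kappa)^{-1}$ is symmetric and nonnegative. Since $|w_i(t)|\le Z_i\le\frac{24}7\epsilon+X_i$, Eq. (10) follows with

$$
R=3(G+\kappa)(M+\kappa)^{-1}.
$$

Equation (A4) gives $(M+\kappa)^{-1}\mathbf 1\le\psi_R/\kappa$. The row sums of $R$ are therefore at most $\frac{24}7(1+G/\kappa)\le A$.

It remains to treat faults and start-up. Any $u_i\in[0,U]$ results from Eq. (7) with $y_i=Fu_i-u_i$, for which $|\nu_i|\le W+U/k_-$. Since $|d_i|\le U$ and $U/k_-\le W/20$, this gives $n_i\le1.1W$.

An arbitrary filter state $b_i(0)$ makes $b_i$ differ from $Fu_i$ by at most $Ue^{-\alpha t}$. This is equivalent to an extra reading error of at most $We^{-\lambda t}/20$. After start-up we thus have $\hat n_j(t)\le\epsilon+1.1We^{-\lambda t}$ for all $j$. Using this value in place of $\epsilon$ in Eq. (10) gives Eq. (11). ∎

## Appendix D: Limits on Control

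**Heater range.** For one ring at $w=-r^{1/3}\Gamma$, Eqs. (1) and (4) give

$$C\dot w\le2r^{1/3}G\Gamma+U-P.$$

This is negative if $P>U+2r^{-2/3}p(0)$. A colder ring then cannot pass that point.

**Latency.** Put $x_i=-w_i/\Gamma$. With the heaters fixed at $u_i^*$, an array of identical single-node rings obeys

$$
\tau_r\dot x_i=-x_i+\frac{rx_i^2}{1+x_i^2}+\chi\sum_{j\sim i}x_j . \tag{D1}
$$

The first two terms sum to at least $r/4$ when $1\le x_i\le r/4$.

Take one ring with $r>16$ and fixed latency $\ell$. A controller with the stated guarantee keeps $w\equiv0$ when $\nu\equiv0$. It therefore answers identically zero readings with $u\equiv u^*$.

For this heater power, Eq. (D1) has an increasing solution that runs between the equilibria $(r\mp\sqrt{r^2-4})/2$. Fix its time origin by $x(0)=1$. With $\nu(t)=-w(t-\ell)$ all readings vanish, so this is also a closed-loop trajectory. Up to time $\ell$ it has $|\nu|\le\Gamma$. However,

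$$x(\ell)\ge\min\big(r/4,\ 1+r\ell/(4\tau_r)\big),$$

which exceeds 4 when $\ell>12\tau_r/r$. This contradicts the guarantee.

**Avalanches.** Equation (D1) preserves nonnegativity of the vector $x$. A ring with $x_j\ge r/4$ stays in that range. If $\chi\ge4/r^2$, any neighbour with $x_i\le1$ obeys

$$
\tau_r\dot x_i\ge-x_i+\frac{rx_i^2}2+\frac1r=\frac{1+(rx_i-1)^2}{2r}.
$$

Integrating shows that it reaches $x_i=1$ within $3\pi\tau_r/2$. It then reaches $r/4$ within a further $\tau_r$. The total is less than $6\tau_r$, and induction on distance gives the claim.

## Appendix E: Error Statistics

By Eq. (10), $|w_i(t_i)|\le4\epsilon+AaT_i$, where $T_i=\sum_j(R_{ij}/A)\,\zeta_j(t_i)/a$. The columns of $R/A$ sum to at most one. Independence and Hölder's inequality therefore give

$$
\mathbb E\,e^{\sum_{i\in\mathcal I}T_i}=\prod_j\mathbb E\prod_{i\in\mathcal I}\big(e^{\zeta_j(t_i)/a}\big)^{R_{ij}/A}\le2^{\sum_j\sum_{i\in\mathcal I}R_{ij}/A}\le2^{|\mathcal I|}.
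$$

Markov's inequality yields Eq. (13).

Next set $w_c=4\epsilon+2Aa$. The inequality $z\le w_ce^{z/w_c-1}$ gives

$$
\prod_{i\in\mathcal I}w_i(t_i)^2\le w_c^{2|\mathcal I|}\Big[e^{\sum_{i\in\mathcal I}(T_i-2)}\Big]^{2Aa/w_c}.
$$

The bracket has mean at most one, and its exponent is at most one. Jensen's inequality yields Eq. (14).

For an example, let $\nu_j$ consist of centred Gaussian samples of variance at most $\varsigma^2$, each held for a time $t_s$, and independent between rings. The $m$th most recent sample, counting from $m=0$, ended at least $(m-1)_+t_s$ ago. Without drift, a union bound gives, for $z\ge\varsigma$,

$$
\Pr[\hat n_j>z]\le2\sum_{m\ge0}\exp\!\Big[-\frac{z^2e^{2\lambda t_s(m-1)_+}}{2\varsigma^2}\Big]\le\Big(4+\frac{16\tau}{t_s}\Big)e^{-z^2/2\varsigma^2}.
$$

Choose $\epsilon=\varsigma\sqrt{2\ln(4+16\tau/t_s)}$ and $\zeta_j=(\hat n_j-\epsilon)_+$. Then $\Pr[\zeta_j>z]\le e^{-\epsilon z/\varsigma^2}$, so $a=2\varsigma^2/\epsilon$ is admissible. Bounded drift is included by adding $\sup|d_j|/k_-$ to $\epsilon$, with $a$ unchanged.
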